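# A short proof that instanton characteristic connections have parallel torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Petkov and Ugarte proved that the characteristic connection of an integrable $G_2$-structure has parallel torsion if its Lee form is parallel and its curvature is an instanton. We give a short local proof from the two Bianchi identities and three classical properties of the $G_2$ four-form. The same argument gives their theorem on compact $Spin(7)$-manifolds, and removes a hypothesis from the $SU(3)$ theorem of Ivanov and Ugarte.

## 1. Introduction

Let $(M,\varphi)$ be a connected 7-manifold with a $G_2$-structure, and put $\Phi=*\varphi$. We use the orientation for which $\mathfrak g_2=\{\alpha\in\Lambda^2: *(\alpha\wedge\varphi)=-\alpha\}$. The *Lee form* is $\theta=-\frac13*(*d\varphi\wedge\varphi)$, and the structure is *integrable* if $d\Phi=\theta\wedge\Phi$.

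Friedrich and Ivanov [FI, Theorem 4.8] showed that an integrable structure is preserved by a unique metric connection $\nabla$ with skew-symmetric torsion, the *characteristic connection*. Its torsion is

$$T=-*d\varphi+*(\theta\wedge\varphi)+\tfrac16\langle d\varphi,\Phi\rangle\varphi. \tag{1}$$

Its curvature $R$ lies in $\Lambda^2\otimes\mathfrak g_2$, and is called an *instanton* if it lies in $\mathfrak g_2\otimes\mathfrak g_2$.

**Theorem 1** (Ivanov–Petkov–Ugarte [IPU, Theorem 1.1]). *Let $(M,\varphi)$ be an integrable $G_2$-manifold with $\nabla\theta=0$ and $R\in\mathfrak g_2\otimes\mathfrak g_2$. Then $\nabla T=0$. In particular, $\langle d\varphi,\Phi\rangle$ is constant, the Ricci tensor of $\nabla$ is symmetric and parallel, and $\nabla dT=0$.*

Neither compactness nor completeness is assumed.

**Previous results.** Clarke, del Barco and Moreno [CdBM, Theorem 1.2] proved this for left-invariant coclosed structures on 2-step nilpotent groups. Ivanov and Ugarte [IU] proved an $SU(3)$ analogue, and Ivanov [I] has since obtained related results for compact $SU(4)$-manifolds. The only proof of Theorem 1 that I know is the one in [IPU]. It has three stages:

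1. the alternation $d^\nabla T$ of $\nabla T$ vanishes;
2. $|T|$ is constant;
3. a Bochner formula gives $\nabla T=0$.

That proof uses the contraction identities of $\varphi$ and $\Phi$, the fact that $d\theta\in\mathfrak g_2$, and explicit formulas for $\delta T$, the Ricci tensor and the scalar curvature. It first shows that $\langle d\varphi,\Phi\rangle$ is constant. For the second stage it computes the divergence of the Ricci tensor and inserts it into a contracted Bianchi identity from [IS].

**What is new.** We keep the three stages, but need none of the ingredients just listed.

- The first stage becomes an orthogonality argument. A contraction of $d^\nabla T$ is a sum of commutators in $\mathfrak g_2$, and it is also orthogonal to $\mathfrak g_2$.
- The second stage is the identity $d(dT)=0$ paired with $\Phi$.
- The third stage is the Bochner argument of [IPU]. The Yang–Mills equation it requires now follows in one line from the invariance of $\Phi$.

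No result of [IPU] is used. The argument also works in other dimensions, where it gives Theorem 2 of Section 4.

## 2. Notation and standard facts

We identify vectors with 1-forms, and a 2-form $\alpha$ with the skew endomorphism $\alpha X=X\lrcorner\alpha$. Repeated indices are summed over an orthonormal frame $(e_i)$. The inner product on forms makes $X\wedge$ adjoint to $X\lrcorner$. An endomorphism $a$ acts on forms as the derivation

$$a\cdot\eta=ae_i\wedge(e_i\lrcorner\eta),$$

whose adjoint is the action of $a^t$. For 2-forms, $\alpha\cdot\beta=[\alpha,\beta]$.

### The four-form

Write $\mathfrak g=\mathfrak g_2$. We use three properties of $\Phi$.

- **(A)** $\alpha\cdot\Phi=0$ for $\alpha\in\mathfrak g$.
- **(B)** $\langle\alpha\wedge\omega,\Phi\rangle=-\langle\alpha,\omega\rangle$ for $\alpha\in\mathfrak g$ and $\omega\in\Lambda^2$.
- **(C)** Every 4-form equals $a\cdot\Phi$ for some endomorphism $a$.

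Property (A) is the invariance of $\Phi$, and (B) restates $*(\alpha\wedge\varphi)=-\alpha$. Property (C) is the classical fact that the $GL(7)$-orbit of $\Phi$ is open [H, §2]: the stabilizer has dimension 14, and $49-14=35=\dim\Lambda^4$.

Define the parallel bundle map $\pi:\Lambda^3\to\Lambda^1$ by $\langle\pi\eta,X\rangle=\langle\eta\wedge X,\Phi\rangle$. Properties (A) and (B) give, respectively,

$$\pi(\alpha\cdot\eta)=\alpha(\pi\eta),\qquad \pi(X\wedge\alpha)=-\alpha X\qquad(\alpha\in\mathfrak g). \tag{2}$$

Explicitly, $\pi\eta=-*(\eta\wedge\varphi)$, so $\pi(*d\varphi)=3\theta$ and $\pi\varphi=0$. Also $\langle\pi(*(\theta\wedge\varphi)),X\rangle=\langle\theta\wedge\varphi,X\wedge\varphi\rangle=4\langle\theta,X\rangle$. Hence (1) gives

$$\pi T=\theta.$$

This is our only use of (1).

### The Bianchi identities

The formulas in this subsection hold for every metric connection with skew torsion. They are known (see [FI, IS]), but we derive them to fix the signs.

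Let $T_i=e_i\lrcorner T$ be the torsion forms and $\Omega_{ij}=\langle R(\cdot,\cdot)e_j,e_i\rangle$ the curvature forms. We always compute at an arbitrary point, in a frame with $\nabla e_i=0$ at that point. There the Bianchi identities [KN, Chapter III] read

$$dT_i=\Omega_{ij}\wedge e_j,\qquad d\Omega_{ij}=0. \tag{3}$$

For any form $\eta$,

$$d\eta=e_i\wedge\nabla_i\eta+T_i\wedge(e_i\lrcorner\eta), \tag{4}$$

since both sides are antiderivations that agree on functions and 1-forms. If $\eta$ is a 2-form, the last term is $\eta\cdot T$.

Put $F=d^\nabla T=e_i\wedge\nabla_iT$ and $\sigma=\frac12T_i\wedge T_i$. Then

$$dT=F+2\sigma,\qquad X\lrcorner\sigma=-(X\lrcorner T)\cdot T. \tag{5}$$

Write $R=\sum\alpha\otimes\beta$ as a finite sum of tensor products of 2-forms, so that $R(X,Y)=\sum\alpha(X,Y)\beta$. The symbol $\sum$ will always refer to this decomposition. Define the 3-forms

$$P_X=\sum\alpha X\wedge\beta=e_j\wedge R(X,e_j),\qquad Q_X=\sum\beta X\wedge\alpha .$$

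The first Bianchi identity says $dT_i=-Q_{e_i}$. On the other hand, (4) and (5) give

$$dT_i=e_j\wedge(e_i\lrcorner\nabla_jT)+T_i\cdot T=\nabla_iT-e_i\lrcorner(F+\sigma).$$

This proves the first of the formulas

$$Q_X=X\lrcorner(\sigma+F)-\nabla_XT,\qquad P_X=X\lrcorner(\sigma+\tfrac12F)+\nabla_XT. \tag{6}$$

The second follows from the first, because $P_X+Q_X=X\lrcorner\sum\alpha\wedge\beta$ and $2\sum\alpha\wedge\beta=e_i\wedge Q_{e_i}=4\sigma+3F$.

## 3. Proof of Theorem 1

By the instanton condition we may take all $\alpha$ and $\beta$ in $\mathfrak g$. Then $\gamma=\sum[\alpha,\beta]$ also lies in $\mathfrak g$.

**Step 1: $\gamma=0$ and $F=0$.** By (2), $\pi P_X=-\sum\beta\alpha X$ and $\pi Q_X=-\sum\alpha\beta X$. Subtracting and using (6), we get

$$\gamma X=2\nabla_X\theta-\tfrac12\pi(X\lrcorner F). \tag{7}$$

Since $\nabla\theta=0$, every endomorphism $a$ satisfies

$$2\langle\gamma e_i,ae_i\rangle=\langle ae_i\wedge(e_i\lrcorner F),\Phi\rangle=\langle F,a^t\cdot\Phi\rangle .$$

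For $a=\gamma$ the right side vanishes by (A), so $\gamma=0$. The left side then vanishes for all $a$, so $F=0$ by (C).

**Step 2: $f=\frac12|T|^2$ is constant.** Two-forms act skew-symmetrically, so (5) gives $\langle X\lrcorner\sigma,T\rangle=0$. Since $F=0$, it follows from (6) that

$$df(X)=\langle P_X,T\rangle=-\langle Q_X,T\rangle. \tag{8}$$

Moreover $\sigma=\frac12dT$ is closed, so

$$0=-d\sigma=-dT_i\wedge T_i=Q_{e_i}\wedge T_i=\sum\alpha\wedge(\beta\cdot T).$$

Contract this 5-form with $X$, pair it with $\Phi$, and use (2) and (B):

$$\begin{aligned}
0&=\sum\langle\alpha X\wedge(\beta\cdot T),\Phi\rangle+\sum\langle\alpha\wedge(X\lrcorner(\beta\cdot T)),\Phi\rangle\\
&=-\sum\langle\alpha X,\beta\theta\rangle+\sum\langle\beta\cdot(X\wedge\alpha),T\rangle\\
&=-\langle e_j,R(X,e_j)\theta\rangle+\langle Q_X-X\wedge\gamma,T\rangle .
\end{aligned}$$

The curvature annihilates the parallel field $\theta$, and $\gamma=0$. Hence $\langle Q_X,T\rangle=0$, that is, $df=0$.

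**Step 3: $\nabla T=0$.** Each curvature form $\Omega=\Omega_{kl}$ is a section of the parallel bundle $\mathfrak g$, and hence so is $\nabla_i\Omega$. By (3) and (4),

$$e_i\wedge\nabla_i\Omega+\Omega\cdot T=0.$$

Applying $\pi$ and using (2) gives the Yang–Mills equation $e_i\lrcorner\nabla_i\Omega=\theta\lrcorner\Omega$. Equivalently, $(\nabla_iR)(e_i,\cdot)=R(\theta,\cdot)$, and therefore $\nabla_iP_{e_i}=P_\theta$.

Now take the divergence of (8). As the torsion is skew, $\nabla$ computes the Riemannian divergence. With $\Delta=\operatorname{div}\operatorname{grad}$ we obtain

$$\Delta f=\langle P_\theta,T\rangle+\langle P_{e_i},\nabla_iT\rangle=df(\theta)+|\nabla T|^2. \tag{9}$$

The last equality uses (6) and $\langle e_i\lrcorner\sigma,\nabla_iT\rangle=\langle\sigma,F\rangle=0$. Since $f$ is constant, $\nabla T=0$.

**The remaining assertions.** By (4), $d\varphi$ and $dT$ are now parallel. In particular $\langle d\varphi,\Phi\rangle$ is constant. The Ricci endomorphism is

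$$X\mapsto R(X,e_j)e_j=\sum\beta\alpha X=-\pi P_X=-\pi(X\lrcorner\sigma).$$

It is parallel because $\sigma$ is, and symmetric because $\gamma=0$. $\qquad\blacksquare$

## 4. Other dimensions

Section 3 never refers to the dimension, so it applies to other instanton equations defined by a 4-form. This way of defining instantons is standard, as is the fact that they satisfy a Yang–Mills equation with torsion; see for example [HN].

**Theorem 2.** *Let $\nabla$ be a metric connection with skew torsion $T$ on a connected Riemannian manifold $M$ without boundary. Let $\Phi$ be a parallel 4-form, and let $\mathfrak g\subset\Lambda^2$ be a parallel bundle of Lie subalgebras satisfying (A) and (B). Put $\theta=\pi T$, and suppose that $R\in\mathfrak g\otimes\mathfrak g$. Then $\nabla T=0$ in each of the following cases:*

1. *$\nabla\theta=0$ and (C) holds;*
2. *$d^\nabla T=0$ and $\delta T=0$;*
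3. *$d^\nabla T=0$ and $M$ is compact.*

*In each case $\nabla dT=0$, and the Ricci tensor of $\nabla$ is symmetric and parallel.*

*Proof.* Case 1 is Section 3 verbatim.

In case 2, the Levi-Civita derivative of $T$ along $X$ is $\nabla_XT+\frac12X\lrcorner\sigma$, by (5). Hence (6) gives

$$\delta T=-e_i\lrcorner\nabla_iT=e_i\lrcorner Q_{e_i}=-\sum\beta\cdot\alpha=\gamma .$$

Thus $\gamma=0$, and (7) gives $\nabla\theta=0$. Steps 2 and 3 now apply.

In case 3, note that (8) and (9) used only the instanton condition and $F=0$. As in [IPU], we apply Hopf's strong maximum principle to $\Delta f-df(\theta)=|\nabla T|^2\ge0$. It shows that $f$ is constant, so $\nabla T=0$.

In all three cases $\gamma=0$ by (7), and the last assertions follow as in Section 3. $\qquad\blacksquare$

**$Spin(7)$-structures.** Let $\Psi$ be the self-dual Cayley form, with $\mathfrak{spin}(7)=\{\alpha:*(\alpha\wedge\Psi)=\alpha\}$. Then $\Phi=-\Psi$ satisfies (A) and (B). Cases 3 and 2 give the conclusion $\nabla T=0$ in Theorems 1.5 and 1.8 of [IPU], respectively.

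The converse implications in those theorems are standard. If $\nabla T=0$, then $d^\nabla T=\delta T=0$, and by (6) the 4-tensor $R-\frac13\sigma$ satisfies the torsion-free first Bianchi identity. So $R$ is symmetric in its two pairs of arguments, and is therefore an instanton.

**$SU(m)$-structures.** Let $\kappa$ be the fundamental 2-form and $\Phi=\frac12\kappa\wedge\kappa$. For $\mathfrak g=\mathfrak{su}(m)$, property (A) is clear and (B) follows by diagonalizing $\alpha$. So cases 2 and 3 apply for every $m$.

For $m=3$, property (C) holds too. Indeed, $a\cdot\Phi=\kappa\wedge(a\cdot\kappa)$, every 2-form is some $a\cdot\kappa$, and $\kappa\wedge:\Lambda^2\to\Lambda^4$ is bijective. Here $\pi T$ is the usual Lee form, $\theta_i=\frac16T_{jkl}\Phi_{jkli}$ (see [IU, §4]). Case 1 and the converse above therefore give [IU, Theorem 1.1] without its hypothesis that the Nijenhuis tensor has constant norm.
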